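\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\of}{\mathcal O}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
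\newcommand{\mQ}{\mathcal Q}
\newcommand{\mR}{\mathcal R}
\newcommand{\mU}{\mathcal U}
\newcommand{\mV}{\mathcal V}
\newcommand{\HH}{\mathrm H}
\newcommand{\Sch}{\mathbb S}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}

\title{Fano hosts for zero loci of homogeneous bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the zero locus of a general section of a globally generated, completely reducible homogeneous vector bundle on a product of flag varieties of type $A$. We prove that the derived category of $X$ embeds in that of a smooth Fano variety, which answers Bondal's question for all these varieties. The construction works on any tower of Grassmann bundles. It yields Fano hosts for general Debarre--Voisin fourfolds, general double EPW sextics, and Hilbert squares of general complete intersections and of degeneracy loci.
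\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety $X$ is a \emph{Fano visitor} if there is a fully faithful exact functor $D^b(X)\to D^b(Y)$ with $Y$ a smooth Fano variety, which is then called a \emph{Fano host} of $X$. In 2011 Bondal asked whether every $X$ is a Fano visitor, see \cite{BBF}. The model case is that of complete intersections in projective space, settled by Kiem, Kim, Lee and Lee \cite{KKLL}. The answer is also positive for curves \cite{FK,Nar}, general Enriques surfaces \cite{Kuz,Tuf}, varieties of lines on cubics \cite{BFR}, and K3 surfaces of Picard rank one and genus $g\not\equiv3 \pmod 4$ \cite{Ara}.

After complete intersections, the main supply of explicit varieties consists of zero loci of homogeneous bundles on Grassmannians, flag varieties and their products. Among them are Fano schemes of linear spaces, many Calabi--Yau threefolds \cite{IIM}, the Debarre--Voisin hyperk\"ahler fourfolds \cite{DV}, and the Hilbert squares of degeneracy loci studied by Fatighenti, Meazzini, Mongardi and Ricolfi \cite{FMMR}. Hosts for zero loci and degeneracy loci have been obtained from the Cayley trick under positivity conditions relating the bundle to the canonical class, see \cite[Theorem 3.1]{KL} and \cite[Proposition 2.4]{Tuf}. These conditions often fail, for example for the Debarre--Voisin bundle. Our main result shows that no such condition is needed.

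\begin{thm}[Theorem \ref{thm.main} and Corollary \ref{cor.flags}]\label{thm.A}
The zero locus of a general section of $\mF$ is a Fano visitor in each of the following cases:
\begin{enumerate}
\item $\mF$ is a globally generated, completely reducible homogeneous vector bundle on a product of Grassmannians or flag varieties of type $A$;
\item $\mF$ is a globally generated tautological bundle on a tower of Grassmann bundles, in the sense of Definition \ref{def.tower}, for instance on a quiver flag variety.
\end{enumerate}
\end{thm}

As in \cite{KKLL}, we begin by enlarging the ambient space. The difficulty is that the equations of $\Gr(r,V)$ inside $\Gr(r,V\oplus W)$ are sections of $\mU^\vee$, which is not ample for $r\ge2$. We therefore replace the Cayley trick by its Grassmannian version, due to Pirozhkov \cite{Pir} and Jiang \cite{Ji1}, and apply it \emph{only to the added equations}. Each new dimension of $W$ then adds a Pl\"ucker class to the anticanonical divisor, and the derived category of $X$ survives. On a tower the added directions have to be twisted, and the levels have to be treated in the right order.

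Theorem \ref{thm.main} also allows certain non-generic equations, which need not be sections of globally generated bundles. This gives access to varieties which are not presented as in Theorem \ref{thm.A}.

\begin{thm}[Sections \ref{sec.examples} and \ref{sec.geometric}]\label{thm.B}
The following varieties are Fano visitors:
\begin{enumerate}
\item the general Debarre--Voisin fourfold and the general double EPW sextic;
\item the Hilbert squares of degeneracy loci described in \cite{FMMR};
\item the Hilbert square, the Hilbert scheme of conics and all Fano schemes of linear spaces of a general complete intersection, of any dimension and multidegree;
\item the locus where a general matrix of forms, possibly symmetric or skew-symmetric, has rank at most $\rho$, provided that the next degeneracy locus is empty.
\end{enumerate}
\end{thm}

Together with \cite{BFR}, item (1) gives Fano hosts for the three classical locally complete families of hyperk\"ahler fourfolds, those of Beauville--Donagi \cite{BD}, O'Grady \cite{OG} and Debarre--Voisin. For Hilbert schemes of points on surfaces, the hosts constructed in \cite{KL} are orbifolds, whereas ours are manifolds. Our method needs the equations of $X$ to vary in a linear system, and it does not settle Bondal's question for arbitrary $X$.

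In Sections \ref{sec.setup}--\ref{sec.examples} we explain the idea on products of Grassmannians, where the host is explicit, and give the first applications. Sections \ref{sec.key}--\ref{sec.equations} contain the two technical steps: we make a tower positive (Proposition \ref{prop.enlarge}), and we extend the equations without creating singularities (Lemma \ref{lem.smooth}). The main result is proved in Section \ref{sec.main}. Section \ref{sec.geometric} treats Hilbert schemes, degeneracy loci and double EPW sextics.

\subsection*{Notation}
The base field is $\C$. Grassmannians parametrise subspaces, and $\mU$, $\mQ$ are the tautological sub- and quotient bundles. A section is \emph{transverse} if it is transverse to the zero section, so that its zero scheme is smooth of the expected codimension, or empty. Following \cite{FMMR}, $(G,\mF)$ denotes the zero locus of a general section of $\mF$ on $G$. A disconnected variety is called a Fano visitor if each of its components is one. Schur functors are denoted by $\Sch_\lambda$. Characters and divisor classes are often written additively.

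\section{Setup, motivation and a toy case}\label{sec.setup}

\subsection{Cayley tricks}
Let $X$ be the zero locus of a transverse section of a bundle $\mF$. The Cayley trick produces a hypersurface in $\PP(\mF^\vee)$ containing a projective bundle over $X$, and Orlov \cite[Proposition 2.10]{Orl} showed that this correspondence is fully faithful. We need the following variant. It is a mild extension of a small part of the decompositions in \cite{Pir,Ji2,Tod}, and we include the proof.

\begin{lemma}\label{lem.ff}
Let $\Gamma=\prod_k\Gr(e_k,W_k)$ with $\dim W_k=e_k+r_k$, and let $\mE_k$ be the tautological subbundle on the $k$-th factor. Let $X$, $Y$ be smooth projective varieties, and let $j\colon X\times\Gamma\hookrightarrow Y$ be a closed embedding whose normal bundle restricts to $\mN=\bigoplus_k\mE_k^{\oplus r_k}$ on each $\Gamma_x=\{x\}\times\Gamma$. If $p\colon X\times\Gamma\to X$ is the projection, then $j_*p^*\colon D^b(X)\to D^b(Y)$ is fully faithful.
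\end{lemma}

\begin{proof}
We first show that $\bigwedge^b\mN$ has no cohomology for $b\ge1$. By the K\"unneth and Cauchy formulas it is enough to consider $\Sch_\lambda\mE$ on $\Gr(e,e+r)$, with $1\le\lambda_1\le r$. Its weight is $(-\lambda_e,\dots,-\lambda_1,0^r)$. After adding $(e+r,\dots,1)$, the $e$-th entry is $r+1-\lambda_1\in[1,r]$, so it equals one of the last $r$ entries. The vanishing follows from Bott's theorem.

The functor sends $\of_x$ to $\of_{\Gamma_x}$, and these sheaves have disjoint supports for distinct $x$. With $d=\dim X$, we have an exact sequence $0\to\of^{\oplus d}\to\mN_{\Gamma_x/Y}\to\mN\to0$. Hence $\HH^a(\Gamma_x,\bigwedge^b\mN_{\Gamma_x/Y})$ is $\bigwedge^b\C^d$ for $a=0$, and vanishes otherwise. The local-to-global spectral sequence gives $\Ext^b_Y(\of_{\Gamma_x},\of_{\Gamma_x})\cong\bigwedge^b\C^d$. This is $\C$ for $b=0$ and zero for $b\notin[0,d]$, so the criterion of Bondal and Orlov \cite[Theorem 1.1]{BO} applies.
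\end{proof}

\subsection{Toy case: products of Grassmannians}
Let $G=\prod_i\Gr(r_i,V_i)$, with $\dim V_i=n_i$ and Pl\"ucker classes $h_i$. Let $P$ be a finite direct sum of functors $(A_i)_i\mapsto\bigotimes_i\Sch_{\lambda^i}A_i$, where $\lambda^i$ is a partition with at most $r_i$ parts. Set $\mF=P(\mU)^\vee$, so that $\HH^0(G,\mF)=P(V)^\vee$, and write
\[
c_1(\mF)=\sum_ic_ih_i,\qquad e_i=\max\{0,\,c_i-n_i+1\}.
\]
An element $s\in P(V)^\vee$ defines a section of $P(\mU)^\vee$ on $\prod_i\Gr(j_i,V_i)$ for every choice of integers $0\le j_i\le r_i$. We say that $s$ is \emph{nondegenerate} if all these sections are transverse. By Bertini's theorem, a general $s$ is nondegenerate.

\begin{proposition}\label{prop.toy}
The zero locus $X\subset G$ of a nondegenerate section $s$ has a Fano host of dimension $\dim X+2\sum_ir_ie_i$.
\end{proposition}

\begin{proof}
Take $W_i$ of dimension $e_i+r_i$ and $\Gamma=\prod_i\Gr(e_i,W_i)$, with Pl\"ucker classes $H_i$. Consider
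\[
\widehat G=\bigl\{(U,E)\ \big|\ U_i\subset V_i\oplus E_i\text{ for all }i\bigr\}\ \subset\ \prod_i\Gr(r_i,V_i\oplus W_i)\times\Gamma .
\]
This is a product of Grassmann bundles over $\Gamma$, and $-K_{\widehat G}=\sum_i(n_i+e_i)h_i+\sum_ie_iH_i$. Write $P(V\oplus W)=P(V)\oplus N$, where $N$ collects the terms of positive degree in $W$. For $\tau\in N^\vee$, let $Y_\tau\subset\widehat G$ be the zero locus of the section $s+\tau$ of $P(\mU)^\vee$.

We claim that the universal section on $\widehat G\times N^\vee$ is transverse. Suppose that $\alpha\in P(U)$ annihilates the image of its differential at a zero $(U,E,\tau)$. Varying $\tau$, we get $\alpha\in P(U)\cap P(V)$. This intersection is $P(U\cap V)$, as one sees in bases adapted to both $U_i$ and $V_i$. Moreover $s$ vanishes on $P(U\cap V)$. The group $\prod_i\GL(V_i)$ acts on $\widehat G$ and preserves $P(V)$, so $s(\xi\alpha)=0$ for all $\xi\in\bigoplus_i\gl(V_i)$. Transversality of $s$ at the point $U\cap V$ now gives $\alpha=0$.

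Thus $Y=Y_\tau$ is smooth of the expected codimension for general $\tau$. Its anticanonical class $\sum_i(n_i+e_i-c_i)h_i+\sum_ie_iH_i$ is ample; note that the $i$-th factor of $\Gamma$ is a point when $e_i=0$. The subvariety $G\times\Gamma\subset\widehat G$ has normal bundle $\bigoplus_i\mU_i^\vee\boxtimes\mE_i$, and it meets $Y$ transversally along $X\times\Gamma$. We conclude by Lemma \ref{lem.ff}.
\end{proof}

\section{First examples}\label{sec.examples}

\subsection{Debarre--Voisin fourfolds}
These are the varieties $X=(\Gr(6,10),\bigwedge^3\mU^\vee)$ of \cite{DV}. Here $c=n=10$, so $e=1$. The host is the $16$-fold
\[
Y=\bigl(\Gr(6,17)\times\PP^6,\ \textstyle\bigwedge^3\mU^\vee\oplus(\mU^\vee\boxtimes\mQ)\bigr),\qquad -K_Y=\of_Y(1,1).
\]
In the same way, a Calabi--Yau variety $X=(\Gr(r,n),P(\mU)^\vee)$ with $c=n$ has a host of dimension $\dim X+2r$.

\subsection{Hilbert squares of degeneracy loci}
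Let $S\subset\PP^s$ be the first degeneracy locus of a general $n\times(n+m)$ matrix of linear forms, with $n\ge3$, $m+2\le s\le2m+3$ and $n>2s-2m-3$. The main theorem of \cite{FMMR} states that
\[
\Hilb^2(S)\cong\bigl(\Gr(2,n)\times\Gr(2,s+1)\times\Gr(n+m-2,n+m),\ \mU^\vee\boxtimes\mU^\vee\boxtimes\mU^\vee\bigr).
\]
Proposition \ref{prop.toy} applies, with $(c_1,c_2,c_3)=(2n+2m-4,\,2n+2m-4,\,4)$. For the determinantal quartic surface we find $(e_i)=(1,1,1)$ and a host of dimension $16$. For the determinantal quintic surface we find $(e_i)=(2,3,0)$ and a host of dimension $24$.

\subsection{Fano schemes}
The scheme of $(r-1)$-planes on a general complete intersection of multidegree $(d_j)$ in $\PP(V)$ is $(\Gr(r,V),\bigoplus_j\Sym^{d_j}\mU^\vee)$, so it is a Fano visitor. For $r=2$ the nondegeneracy condition is explicit: the variety of lines on \emph{any} smooth complete intersection is a Fano visitor whenever it is smooth of the expected dimension.

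\section{Key construction: enlarging a tower}\label{sec.key}

\begin{definition}\label{def.tower}
Let $U_1,\dots,U_\ell$ be vector spaces of dimensions $r_k\ge1$. Put $\mathsf G_k=\prod_{i\le k}\GL(U_i)$ and $\mathsf G=\mathsf G_\ell$. For each $k$, let $V_k$ be an algebraic representation of $\mathsf G_{k-1}$ of dimension $v_k>r_k$. A \emph{frame} is a tuple $x=(x_1,\dots,x_\ell)$ of injective linear maps $x_k\colon U_k\to V_k$. The group $\mathsf G$ acts freely on frames, and the quotient $T$ is the \emph{tower} defined by these data. A representation $R$ of $\mathsf G$ defines a vector bundle $\mR$ on $T$, and such bundles are called \emph{tautological}.
\end{definition}

If $T_k$ is the tower formed by the first $k$ levels, then $T_k=\Gr(r_k,\mV_k)$ is a Grassmann bundle over $T_{k-1}$, with universal subbundle $\mU_k$. We write $h_k$ for the character $\det U_k^\vee$. The anticanonical class of $T$ is given by the character
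\[
\kappa=\sum_k(v_kh_k+r_k\det V_k).
\]
The character $\sum a_kh_k$ is ample for $a_1\gg\dots\gg a_\ell>0$. Products of towers are towers. Quiver flag varieties \cite{Cra,Kal} are the towers in which every $V_k$ is a sum of copies of $\C,U_1,\dots,U_{k-1}$.

Global generation on a tower can be tested one level at a time.

\begin{lemma}\label{lem.gg}
For a tautological bundle $\mR$ on $T$, the following are equivalent:
\begin{enumerate}
\item $\mR$ is globally generated;
\item the pullback of $\mR$ along any morphism $\PP^1\to T$ has no summand of negative degree;
\item $R=\bigoplus_\lambda\Sch_\lambda U_\ell^\vee\otimes A_\lambda$, where the $\lambda$ are partitions with at most $r_\ell$ parts, the $A_\lambda$ are representations of $\mathsf G_{\ell-1}$, and each $\Sch_\lambda\mV_\ell^\vee\otimes\mA_\lambda$ is globally generated on $T_{\ell-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
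The implications $(3)\Rightarrow(1)\Rightarrow(2)$ are clear. We prove $(2)\Rightarrow(3)$ by induction on $\ell$, noting that every bundle on the point $T_0$ is globally generated. Set $r=r_\ell$. We may assume that $R=\Sch_\lambda U_\ell^\vee\otimes A\neq0$, where $\lambda_1\ge\dots\ge\lambda_r$ are integers. On a line in a fibre of $T\to T_{\ell-1}$ we have $\mU_\ell^\vee\cong\of(1)\oplus\of^{\oplus r-1}$, so the smallest degree in $\mR$ is $\lambda_r$. Hence $\lambda_r\ge0$.

Take $g\colon\PP^1\to T_{\ell-1}$, and write $g^*\mV_\ell^\vee=\bigoplus_i\of(a_i)$ with $a_1\le a_2\le\cdots$. The quotient $\bigoplus_{i\le r}\of(a_i)$ defines a lift of $g$ to $T$. Applying $\Sch_\lambda$ to $g^*\mV_\ell^\vee$ or to this quotient gives the same smallest degree, namely $\sum_i\lambda_ia_i$. Therefore $\Sch_\lambda\mV_\ell^\vee\otimes\mA$ satisfies (2) on $T_{\ell-1}$, and it is globally generated by induction.
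\end{proof}

\begin{definition}
An \emph{enlargement} of $T$ is a choice, for each $k$, of an integer $e_k\ge1$ and a character $L_k$ of $\mathsf G_{k-1}$. Let $W_k$ be a trivial representation of dimension $e_k+r_k$. We denote by $T^+$ the tower defined by the same spaces $U_k$ and by
\[
V_k^+=V_k\oplus(W_k\otimes L_k^{-1}).
\]
Its frames are written $(x,w)$, with $x_k\colon U_k\to V_k$ and $w_k\colon U_k\to W_k\otimes L_k^{-1}$.
\end{definition}

The group $\mathsf G$ has not changed. Thus a representation defines bundles on both $T$ and $T^+$, which we denote by the same letter, and $T=\{w=0\}\subset T^+$.

\begin{proposition}\label{prop.enlarge}
Let $R$ be a representation of $\mathsf G$ such that $\mR$ is globally generated on $T$. Let $\chi$ be a character of $\mathsf G$, and for each $k$ let $B_k$ be a representation of $\mathsf G_{k-1}$. There is an enlargement such that, on $T^+$:
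\begin{enumerate}
\item $\mR$ is globally generated;
\item $\mL_k$ and $\mB_k\otimes\mL_k$ are globally generated for all $k$;
\item $\chi+\sum_ke_k(h_k-r_kL_k)$ is ample.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $\ell$, the case $\ell=0$ being trivial, and we omit the subscript $\ell$. Write $\chi=ah+\chi_0$, with $\chi_0$ a character of $\mathsf G_{\ell-1}$, and choose $e\ge1$ such that $a+e>0$. Decompose $R$ as in Lemma \ref{lem.gg}(3). For any character $L$ we have
\begin{equation}\label{eq.schur}
\Sch_\lambda(V^+)^\vee=\Sch_\lambda V^\vee\ \oplus\ \bigoplus_{\mu\subsetneq\lambda}\Sch_\mu V^\vee\otimes\Sch_{\lambda/\mu}W^\vee\otimes L^{|\lambda|-|\mu|}.
\end{equation}
Take for $L$ a large multiple of a character which is ample on $T_{\ell-1}$. By \eqref{eq.schur}, Lemma \ref{lem.gg} and Serre's theorem, the representation
\[
R^-=L\ \oplus\ (B\otimes L)\ \oplus\ \bigl((V^+)^\vee\otimes L\bigr)\ \oplus\ \bigoplus_\lambda\Sch_\lambda(V^+)^\vee\otimes A_\lambda
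\]
defines a globally generated bundle on $T_{\ell-1}$. Apply the inductive hypothesis to $T_{\ell-1}$, with $R^-$, the character $\chi^-=\chi_0-(a+2e)rL$, and $B_1,\dots,B_{\ell-1}$. This provides the pairs $(e_k,L_k)$ for $k<\ell$, and makes $\mR^-$ globally generated on $T^+_{\ell-1}$.

Items (1) and (2) follow at once. Moreover $\mU^\vee\otimes\mL$ is globally generated on $T^+$, so $h+rL$ is nef. It is also ample relative to $T^+_{\ell-1}$. Finally,
\[
\chi+\sum_{k\le\ell}e_k(h_k-r_kL_k)=(a+e)(h+rL)+\Bigl(\chi^-+\sum_{k<\ell}e_k(h_k-r_kL_k)\Bigr),
\]
and the last bracket is ample on $T^+_{\ell-1}$. The sum of a nef, relatively ample class and the pullback of an ample class is ample, which proves (3).
\end{proof}

Given an enlargement, let $\Gamma=\prod_k\Gr(e_k,W_k)$, with tautological subbundles $\mE_k$ and Pl\"ucker classes $H_k$. Our host will be a subvariety of
\[
\widehat T=\bigl\{([x,w],E)\in T^+\times\Gamma\ \big|\ w_k(U_k)\subset E_k\otimes L_k^{-1}\text{ for all }k\bigr\}.
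\]

\begin{lemma}\label{lem.hat}
The variety $\widehat T$ is smooth and projective, and
\begin{equation}\label{eq.K}
-K_{\widehat T}=\kappa+\sum_ke_k(h_k-r_kL_k)+\sum_ke_kH_k .
\end{equation}
It contains $T\times\Gamma$ with normal bundle $\bigoplus_k(\mU_k^\vee\otimes\mL_k^{-1})\boxtimes\mE_k$. For every tautological bundle $\mF$, the restriction map $\HH^0(T^+,\mF)\to\HH^0(T,\mF)$ is surjective.
\end{lemma}

\begin{proof}
The projection $\widehat T\to\Gamma$ is an iterated Grassmann bundle with steps $\Gr(r_k,\mV_k\oplus\mE_k\otimes\mL_k^{-1})$. The relative anticanonical class of the $k$-th step is $(v_k+e_k)h_k+r_k(\det V_k-H_k-e_kL_k)$. Adding $-K_\Gamma=\sum_k(e_k+r_k)H_k$ gives \eqref{eq.K}. The subvariety $T\times\Gamma$ is the zero locus of the transverse section $(w_k)_k$ of $\bigoplus_k\mU_k^\vee\otimes\mL_k^{-1}\otimes\mE_k$, which gives the normal bundle.

A section of $\mF$ on $T$ is an equivariant regular map from the set of frames to the representation $F$. Since $v_k>r_k$, the complement of this set in $\prod_k\Hom(U_k,V_k)$ has codimension at least two. So the map is polynomial, and composing it with $(x,w)\mapsto x$ extends the section to $T^+$.
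\end{proof}

\section{Tensor equations and their extension}\label{sec.equations}

Many natural conditions on a tower are not given by sections of globally generated bundles. We now single out a class of such conditions which is stable under enlargement.

A \emph{polynomial functor of level $k$} is a functor $P(-)=\bigoplus_\lambda\Sch_\lambda(-)\otimes A_\lambda$, where the sum is over finitely many partitions and the $A_\lambda$ are representations of $\mathsf G_{k-1}$. It preserves injections. The Lie algebra $\gl(V_k)$ acts on $P(V_k)$ by functoriality, and trivially on the factors $A_\lambda$.

\begin{definition}\label{def.tensor}
A \emph{tensor equation} on $T$ consists of two levels $k<k'$, polynomial functors $P$ and $P'$ of these levels, an isomorphism of representations $P'(V_{k'})\cong P(U_k)$, and an invariant linear form $\sigma$ on $P(V_k)$. The composition
\[
P'(U_{k'})\xrightarrow{\ P'(x_{k'})\ }P'(V_{k'})\cong P(U_k)\xrightarrow{\ P(x_k)\ }P(V_k)\xrightarrow{\ \sigma\ }\C
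\]
defines a section, again denoted by $\sigma$, of the tautological bundle $\mC=P'(\mU_{k'})^\vee$.

The equation is \emph{nondegenerate} if the following holds for all linear maps $x_k$, $x_{k'}$, injective or not: for each nonzero $\beta$ in the image of $P(x_k)\circ P'(x_{k'})$, there is $\xi\in\gl(V_k)$ with $\sigma(\xi\beta)\ne0$.

A finite, possibly empty, collection of nondegenerate tensor equations $(\mC_j,\sigma_j)$ with levels $k_j<k_j'$ is \emph{admissible} if $k_j\notin\{k_i,k_i'\}$ whenever $i\ne j$.
\end{definition}

We shall use three kinds of nondegenerate equations.

\begin{example}[Annihilators]\label{ex.ann}
Suppose that $V_{k'}$ is a representation of $\mathsf G_{k-1}$, and that $V_k=S(V_{k'})^\vee$ for a polynomial functor $S$ of level $k$. Take $P'(-)=S(-)\otimes U_k$ and $P(-)=S(V_{k'})\otimes(-)$, and let $\sigma$ be the duality pairing. The equation says that $U_k$ annihilates $S(U_{k'})$. It is nondegenerate because the pairing is perfect.
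\end{example}

\begin{example}[Quadratic forms]\label{ex.quad}
Suppose that $V_k$ carries an invariant nondegenerate form $\sigma\colon\Sym^2V_k\to\Lambda$, with $\Lambda$ a character, and that $V_{k'}=\Sym^2U_k$. Take $P'(-)=(-)\otimes\Lambda^{-1}$ and $P(-)=\Sym^2(-)\otimes\Lambda^{-1}$. The equation says that $\sigma$ vanishes on $U_{k'}\subset\Sym^2U_k$. It is nondegenerate because $\gl(V_k)\cdot\sigma$ is the space of all quadratic forms.
\end{example}

\begin{example}[Multiplication]\label{ex.mult}
Suppose that $k>1$, that $V_k=\Sym^dU_1$ with $d\ge2$, and that $V_{k'}=\Sym^2U_1^\vee$ with $r_{k'}=1$. Take
\[
P'(-)=(-)\otimes U_k\otimes\Sym^{d-2}U_1^\vee,\qquad P(-)=\Sym^2U_1^\vee\otimes(-)\otimes\Sym^{d-2}U_1^\vee,
\]
and $\sigma(q\otimes a\otimes g)=\langle qg,a\rangle$. If $q$ spans $U_{k'}$, the equation says that $U_k$ annihilates the multiples of $q$. A nonzero $\beta$ as in Definition \ref{def.tensor} has the form $q\otimes\sum_ia_i\otimes g_i$, with $q\ne0$, the $a_i$ independent, and $g_1\ne0$. Choose $\xi$ killing $a_i$ for $i>1$ and such that $\langle qg_1,\xi a_1\rangle\ne0$. Then $\sigma(\xi\beta)\neq0$.
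\end{example}

Let us extend a tensor equation to an enlargement. Write $P(V_k^+)=P(V_k)\oplus N$ and $P'(V_{k'}^+)=P'(V_{k'})\oplus N'$, where $N$ and $N'$ collect the terms of positive degree in the added summand. A frame $(x,w)$ of $T^+$ gives an injection
\[
\iota\colon P'(U_{k'})\hookrightarrow P'(V_{k'})\oplus N'\cong P(U_k)\oplus N'\hookrightarrow P(V_k)\oplus N\oplus N',
\]
whose first component is $P(x_k)\circ P'(x_{k'})$. For $\tau\in\HH^0(T^+,\mN^\vee\oplus\mN'^\vee)$, the composition $\sigma^\tau=(\sigma,\tau)\circ\iota$ is a section of $\mC$ on $T^+$. It restricts to $\sigma$ on $T$, because the last two components of $\iota$ vanish when $w=0$.

\begin{lemma}\label{lem.smooth}
Let $(\mC_j,\sigma_j)$ be an admissible collection, and let $\mF$ be a tautological bundle. Fix an enlargement such that $\mF$ and all the $\mN_j^\vee$, $\mN_j'^\vee$ are globally generated on $T^+$. For a general point $(s,(\tau_j))$ of
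\[
\Theta=\HH^0(T^+,\mF)\times\prod_j\HH^0(T^+,\mN_j^\vee\oplus\mN_j'^\vee),
\]
the section $(s,(\sigma_j^{\tau_j}))$ of $\mF\oplus\bigoplus_j\mC_j$ is transverse on $\widehat T$. Likewise, $(s,(\sigma_j))$ is transverse on $T$ for general $s\in\HH^0(T,\mF)$.
\end{lemma}

\begin{proof}
On the $\mathsf G$-torsor of frames over $\widehat T\times\Theta$, the universal section is a map $\Psi$ to the vector space $F\oplus\bigoplus_jC_j$. By generic smoothness it is enough to show that $\Psi$ is a submersion. Let $\alpha=(\alpha_0,(\alpha_j))$, with $\alpha_0\in F^\vee$ and $\alpha_j\in P_j'(U_{k_j'})$, annihilate the image of $d\Psi$ at some point.

Varying $s$ gives $\alpha_0=0$. Varying $\tau_j$ gives $\iota_j(\alpha_j)=(\beta_j,0,0)$ for some $\beta_j\in P_j(V_{k_j})$. Now fix $j$ and put $k=k_j$. Replace $x_k$ by $gx_k$, with $g\in\GL(V_k)$, and leave the other $x_i$, as well as $w$, $E$, $s$ and the $\tau_i$, unchanged. This is again a frame of $\widehat T$. For $i\ne j$, the map $\iota_i$ does not involve the level $k$, by admissibility, so $\iota_i(\alpha_i)$ does not change. The automorphism $P_j(g\oplus1)$ preserves the decomposition $P_j(V_k)\oplus N_j$, so $\iota_j(\alpha_j)$ becomes $(g\beta_j,0,0)$. Along this family we therefore have
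\[
\langle\alpha,\Psi\rangle=\sigma_j(g\beta_j)+\sum_{i\ne j}\sigma_i(\beta_i).
\]
Differentiating at $g=1$ gives $\sigma_j(\xi\beta_j)=0$ for all $\xi\in\gl(V_k)$. By nondegeneracy $\beta_j=0$, and then $\alpha_j=0$ since $\iota_j$ is injective.

The statement on $T$ follows from the same argument, with $w$ and the $\tau_j$ omitted.
\end{proof}

\section{Fano hosts of zero loci}\label{sec.main}

We can now prove the main result. For the empty collection of tensor equations it is Theorem \ref{thm.A}(2).

\begin{theorem}\label{thm.main}
Let $T$ be a tower, let $M\subset T$ be the zero scheme of an admissible collection of tensor equations, and let $\mF$ be a globally generated tautological bundle on $T$. For general $s\in\HH^0(T,\mF)$, the zero scheme $X$ of $s$ on $M$ is smooth, and it is a Fano visitor.
\end{theorem}

\begin{proof}
Let $(\mC_j,\sigma_j)$ be the equations. For each $k$, let $B_k$ be the direct sum of the representations $\Sch_\mu V_k^\vee\otimes A_\lambda^\vee$, where $\Sch_\lambda(-)\otimes A_\lambda$ runs through the summands of those $P_j$, $P_j'$ which are attached to the level $k$, and $\mu\subsetneq\lambda$. Apply Proposition \ref{prop.enlarge} with these $B_k$, with $R=F$, and with
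\[
\chi=\kappa-\det F-\sum_j\det C_j .
\]
By \eqref{eq.schur}, each of $N_j^\vee$ and $N_j'^\vee$ is a sum of direct summands of representations $B_k\otimes L_k^m$ with $m\ge1$. So the hypotheses of Lemma \ref{lem.smooth} hold.

The restriction map $\Theta\to\HH^0(T,\mF)$ is surjective by Lemma \ref{lem.hat}. Hence a general $s$ lifts to a point of $\Theta$ whose zero scheme $Y\subset\widehat T$ is smooth of the expected codimension, and $X\subset T$ is smooth of the same codimension. By \eqref{eq.K} and adjunction, $-K_Y$ is the restriction of
\[
\Bigl(\chi+\sum_ke_k(h_k-r_kL_k)\Bigr)+\sum_ke_kH_k .
\]
This class is ample on $T^+\times\Gamma$, so every connected component of $Y$ is a smooth Fano variety.

The equations of $Y$ restrict on $T\times\Gamma$ to the equations of $X$. Thus $Y$ meets $T\times\Gamma$ transversally along $X\times\Gamma$. By Lemma \ref{lem.hat}, the normal bundle of $X\times\Gamma$ in $Y$ restricts to $\bigoplus_k\mE_k^{\oplus r_k}$ on each $\{x\}\times\Gamma$. Lemma \ref{lem.ff} then embeds the derived category of each component of $X$ in that of a component of $Y$.
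\end{proof}

\begin{remark}
The normal bundle of $X\times\Gamma$ in $Y$ has rank $\delta=\sum_kr_ke_k=\dim\Gamma$, and its top Chern class has degree $\pm1$ on $\Gamma$. Hence $p_*j^*j_*p^*=\pm1$ as a correspondence. In particular $\HH^i(X,\mathbb Z)(-\delta)$ is a direct summand of the Hodge structure $\HH^{i+2\delta}(Y,\mathbb Z)$.
\end{remark}

\begin{corollary}\label{cor.flags}
Let $\mF$ be a globally generated, completely reducible homogeneous vector bundle on a product $G$ of flag varieties of type $A$. Then $(G,\mF)$ is a Fano visitor.
\end{corollary}

\begin{proof}
Consider first one flag variety $\Fl$, parametrising chains $0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_p=V$. We build a tower $T$ by choosing, for $i=p,\dots,2$ in this order, first $F_{i-1}\subset F_i$ and then $K_i\subset F_i^\vee$, with $\dim K_i=\dim F_i/F_{i-1}$. The conditions that $F_{i-1}$ annihilate $K_i$ are instances of Example \ref{ex.ann}. They involve disjoint pairs of levels, so they form an admissible collection. Their zero scheme is $M\cong\Fl$, and there $K_i=(F_i/F_{i-1})^\vee$. Set $K_1=F_1^\vee$. In this proof we use the same letters for these spaces and for the associated bundles.

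By the Borel--Weil theorem, an irreducible globally generated homogeneous bundle on $\Fl$ has the form $\bigotimes_i\Sch_{a^i}K_i$, where the concatenation $(a^1,\dots,a^p)$ is a partition. Let $t_i$ be the first entry of $a^i$, and put $t_{p+1}=0$. Then $\Sch_{a^i}K_i=\Sch_{\nu^i}K_i^\vee\otimes(\det K_i)^{t_i}$, where $\nu^i$ is a partition with $\nu^i_1\le t_i-t_{i+1}$. On $M$ we have $\det K_i=\det F_i^\vee\otimes\det F_{i-1}$. Hence our bundle is the restriction of the tautological bundle
\begin{equation}\label{eq.flag}
\bigotimes_i\Bigl(\Sch_{\nu^i}K_i^\vee\otimes(\det F_i^\vee)^{t_i-t_{i+1}}\Bigr).
\end{equation}
The $i$-th factor is a quotient of $\Sch_{\nu^i}F_i\otimes(\det F_i^\vee)^{t_i-t_{i+1}}$. Since $\nu^i_1\le t_i-t_{i+1}$, the latter is $\Sch_\mu F_i^\vee$ for a partition $\mu$, and so it is a quotient of $\Sch_\mu V^\vee\otimes\of$. Thus \eqref{eq.flag} is globally generated on $T$. The restriction of sections from $T$ to $\Fl$ is a nonzero $\GL(V)$-equivariant map with irreducible target, so it is surjective.

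Taking products of towers, exterior tensor products and direct sums, we obtain the same statement for $G$ and $\mF$. A general section of $\mF$ is therefore the restriction of a general section on $T$, and Theorem \ref{thm.main} applies.
\end{proof}

\section{Geometric examples}\label{sec.geometric}

The following examples complete the proof of Theorem \ref{thm.B}.

\begin{example}[Hilbert squares and conics]
Let $Z\subset\PP(V)$ be a general complete intersection of degrees $d_1,\dots,d_c\ge2$. Let $r\in\{2,3\}$, with $\dim V>r$. Consider the tower whose levels are, in order,
\[
U_1\subset V,\qquad K_j\subset\Sym^{d_j}U_1\quad(1\le j\le c),\qquad\langle q\rangle\subset\Sym^2U_1^\vee,
\]
with $\dim U_1=r$. Take $\dim K_j=2$ if $r=2$, and $\dim K_j=2d_j+1$ if $r=3$. The conditions that $K_j$ annihilate $q\cdot\Sym^{d_j-2}U_1^\vee$ are instances of Example \ref{ex.mult}. They form an admissible collection, since they only share their upper level.

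By our choice of dimensions these conditions determine the $K_j$. So $M=\PP(\Sym^2\mU_1^\vee)$ parametrises the subschemes $C=\{q=0\}\subset\PP(U_1)$, and $K_j^\vee=\HH^0(C,\of(d_j))$. The bundle $\mF=\bigoplus_j\mK_j^\vee$ is globally generated on $T$, with space of sections $\bigoplus_j\Sym^{d_j}V^\vee$. The equations of $Z$ cut out on $M$ the scheme $\Hilb^2(Z)$ if $r=2$, and the Hilbert scheme of conics of $Z$ if $r=3$. Both are Fano visitors by Theorem \ref{thm.main}.
\end{example}

\begin{example}[Degeneracy loci]
Let $\mA$, $\mB$ be sums of line bundles on $\PP^s$, and let $S(-)$ be one of the functors
\[
(-)\otimes\mB,\qquad\Sym^2(-)\otimes\of(t),\qquad\textstyle\bigwedge^2(-)\otimes\of(t).
\]
Assume that $S(\mA)$ is globally generated. Its sections are matrices of forms, which are respectively arbitrary, symmetric or skew-symmetric. Fix $0<\rho<\operatorname{rank}\mA$, with $\rho$ even in the last case.

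Over $\PP^s$ we add the levels $K\subset S(\mA)^\vee$ and $U\subset\mA$, where $\dim U=\rho$ and $K$ has codimension $\dim S(U)$. Example \ref{ex.ann} imposes $K=S(U)^\perp$. The bundle $\mK^\vee$ is globally generated on $T$, with space of sections $\HH^0(\PP^s,S(\mA))$. A general matrix $\varphi$ cuts out on $M$ the variety $\{(z,U)\mid\varphi_z\in S(U)\}$, which is therefore a Fano visitor. This is the standard resolution of the locus $\{\operatorname{rank}\varphi\le\rho\}$, and it is isomorphic to that locus when the rank never drops below $\rho$.
\end{example}

\begin{example}[Double EPW sextics]
Let $\dim V=5$, and let $Z=\Gr(2,V)\cap H\cap Q$ be a general Gushel--Mukai fourfold, with $H$ a hyperplane and $Q$ a quadric in $\PP(\bigwedge^2V)$. We use the following result of Iliev and Manivel \cite[\S\S2--4]{IM}, see also \cite{DK}. The Hilbert scheme $F(Z)$ of conics on $Z$ is a smooth irreducible fivefold. It has a surjective morphism, with general fibre $\PP^1$, onto a smooth double EPW sextic $\widetilde Y$. The general double EPW sextic arises in this way.

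Consider the $18$-dimensional tower
\[
U_1\subset V,\qquad U_2\subset\textstyle\bigwedge^2U_1,\qquad U_3\subset\Sym^2U_2,\qquad(r_1,r_2,r_3)=(4,3,5).
\]
The hyperplane $U_3$ is the annihilator of the equation of a conic $C\subset\PP(U_2)$. Applying Example \ref{ex.quad} to the Pl\"ucker form $\Sym^2(\bigwedge^2U_1)\to\det U_1$, we obtain the $13$-dimensional variety $M$ of pairs $(U_1,C)$ with $C\subset\Gr(2,U_1)$. The bundle $\mF=\mU_2^\vee\oplus\mU_3^\vee$ is globally generated, with space of sections $\bigwedge^2V^\vee\oplus\Sym^2(\bigwedge^2V^\vee)$. By Theorem \ref{thm.main}, the smooth fivefold
\[
X=\{(U_1,C)\in M\mid C\subset Z\}
\]
is a Fano visitor.

The fibre of $X\to F(Z)$ over $C$ is the projectivised kernel of $V^\vee\to\HH^0(C,\mU^\vee)$, where $\mU$ is the rank two bundle on $\Gr(2,V)$. The bundle $\mU^\vee|_C$ is globally generated of degree two and $\HH^1(\of_C)=0$, so the target has dimension four. All fibres are thus nonempty linear spaces. It follows that $X$ is connected and that $X\to F(Z)$ is birational. The composition $f\colon X\to\widetilde Y$ is then a surjection of smooth projective varieties with general fibre $\PP^1$, and $Rf_*\of_X=\of_{\widetilde Y}$ by \cite[Theorem 7.1]{Kol}. Hence $Lf^*$ is fully faithful, and $\widetilde Y$ is a Fano visitor.
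\end{example}

Our argument uses the generality of the section to make $Y$ smooth, and it uses the type $A$ structure to enlarge the ambient space. We expect both restrictions to be unnecessary.

\begin{conjecture}
The zero locus of any transverse section of a globally generated, completely reducible homogeneous vector bundle on any rational homogeneous variety is a Fano visitor.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{Ara} A. Aravena, \emph{Fano visitor problem for K3 surfaces}, arXiv:2410.06436.

\bibitem{BD} A. Beauville and R. Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris \textbf{301} (1985).

\bibitem{BFR} P. Belmans, L. Fu and T. Raedschelders, \emph{Derived categories of flips and cubic hypersurfaces}, Proc. Lond. Math. Soc. \textbf{125} (2022).

\bibitem{BBF} M. Bernardara, M. Bolognesi and D. Faenzi, \emph{Homological projective duality for determinantal varieties}, Adv. Math. \textbf{296} (2016).

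\bibitem{BO} A. Bondal and D. Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem{Cra} A. Craw, \emph{Quiver flag varieties and multigraded linear series}, Duke Math. J. \textbf{156} (2011).

\bibitem{DK} O. Debarre and A. Kuznetsov, \emph{Quadrics on Gushel--Mukai varieties}, arXiv:2409.03528.

\bibitem{DV} O. Debarre and C. Voisin, \emph{Hyper-K\"ahler fourfolds and Grassmann geometry}, J. Reine Angew. Math. \textbf{649} (2010).

\bibitem{FMMR} E. Fatighenti, F. Meazzini, G. Mongardi and A. T. Ricolfi, \emph{Hilbert squares of degeneracy loci}, arXiv:2204.00437.

\bibitem{FK} A. Fonarev and A. Kuznetsov, \emph{Derived categories of curves as components of Fano manifolds}, J. Lond. Math. Soc. \textbf{97} (2018).

\bibitem{IM} A. Iliev and L. Manivel, \emph{Fano manifolds of degree ten and EPW sextics}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011).

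\bibitem{IIM} D. Inoue, A. Ito and M. Miura, \emph{Complete intersection Calabi--Yau manifolds with respect to homogeneous vector bundles on Grassmannians}, arXiv:1607.07821.

\bibitem{Ji1} Q. Jiang, \emph{On the Chow theory of Quot schemes of locally free quotients}, arXiv:2010.10734.

\bibitem{Ji2} Q. Jiang, \emph{Derived categories of derived Grassmannians}, arXiv:2307.02456.

\bibitem{Kal} E. Kalashnikov, \emph{Four-dimensional Fano quiver flag zero loci}, Proc. R. Soc. A \textbf{475} (2019).

\bibitem{KKLL} Y.-H. Kiem, I.-K. Kim, H. Lee and K.-S. Lee, \emph{All complete intersection varieties are Fano visitors}, Adv. Math. \textbf{311} (2017).

\bibitem{KL} Y.-H. Kiem and K.-S. Lee, \emph{Fano visitors, Fano dimension and orbifold Fano hosts}, arXiv:1504.07810.

\bibitem{Kol} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986).

\bibitem{Kuz} A. Kuznetsov, \emph{Embedding derived categories of Enriques surfaces in derived categories of Fano varieties}, Izv. Math. \textbf{83} (2019).

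\bibitem{Nar} M. S. Narasimhan, \emph{Derived categories of moduli spaces of vector bundles on curves}, J. Geom. Phys. \textbf{122} (2017).

\bibitem{OG} K. G. O'Grady, \emph{Irreducible symplectic 4-folds and Eisenbud--Popescu--Walter sextics}, Duke Math. J. \textbf{134} (2006).

\bibitem{Orl} D. Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. \textbf{197} (2006).

\bibitem{Pir} D. Pirozhkov, \emph{Semiorthogonal decompositions on total spaces of tautological bundles}, arXiv:1807.01802.

\bibitem{Tod} Y. Toda, \emph{Derived categories of Quot schemes of locally free quotients via categorified Hall products}, arXiv:2110.02469.

\bibitem{Tuf} F. Tufo, \emph{On the Fano dimension of an Enriques surface}, arXiv:2602.03385.

\end{thebibliography}

\end{document}
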